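\documentclass[twocolumn,aps,pra,10pt]{revtex4-1}
\usepackage{bm}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsmath}
\begin{document}

\title{Sharp Heisenberg uncertainty relations for photons with arbitrary mean momentum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The best lower bound in the uncertainty relation between the center of energy and the momentum of a photon has been known in two cases: it is $(1+\sqrt5/2)\hbar$ for vanishing mean momentum and $3\hbar/2$ in the infinite-momentum limit. We determine the sharp bound, and the states that attain it, for every value of $u=|\langle\hat{\bm P}\rangle|/\Delta P$. The bound is an elementary function up to the threshold $u\approx0.535$. Above the threshold it is given exactly by the ground-state energy of a scalar Schr\"odinger operator, and the optimal state is unique up to symmetries and polarization. The bound decreases strictly and approaches its limit as $3/2+1/(18u^4)$. We also derive a closed-form inequality that contains both earlier relations as special cases. The results hold for every nonzero helicity and extend to the recent relations based on the energy density. For intense coherent beams we show that the product of uncertainties, in units of $\hbar$, is at least the Lorentz factor of the center of energy.
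\end{abstract}

\maketitle

\section{Introduction}

For a nonrelativistic particle the mean momentum is irrelevant to the uncertainty relation, since it can be removed without changing the variances. For a photon this cannot be done. The role of position is played by the center of energy $\hat{\bm R}$, whose components do not commute, and the size of their commutator depends on the momentum \cite{js}.

Bialynicki-Birula and Bialynicka-Birula \cite{hph} proved the two inequalities
\begin{align}
\Delta R\,\Delta P&>\tfrac32\hbar,\label{old1}\\
\sqrt{\langle\hat{\bm R}\!\cdot\!\hat{\bm R}\rangle}\sqrt{\langle\hat{\bm P}\!\cdot\!\hat{\bm P}\rangle}&\ge\Big(1+\tfrac{\sqrt5}{2}\Big)\hbar,\label{old2}
\end{align}
where $\Delta R^2$ and $\Delta P^2$ are the variances summed over three components. The first is never saturated. The second is sharp, but it involves the second moment of momentum instead of the variance. Since the photon has no intrinsic scale, the mean momentum enters only through the ratio
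\begin{align}\label{u}
u=|\langle\hat{\bm P}\rangle|/\Delta P.
\end{align}
Already at $u=1$ the bound on $\Delta R\,\Delta P$ implied by (\ref{old2}) is weaker than (\ref{old1}). In \cite{hph} the region between $u=0$ and $u=\infty$ was explored numerically with trial functions, which can estimate the best bound only from above.

Later work treated massive particles \cite{el,bos} and transverse variances \cite{focal,terno}. Another line of work, begun in \cite{prl}, measures the spatial extension by the energy density. It has recently led to the bound $1+\sqrt{1/4+2h}$ for massless particles of helicity $\pm h$ \cite{njp}, and in particular to the bound $5/2$ for light \cite{em}. The latter is also the sharp constant for divergence-free vector fields found by Hamamoto \cite{ham}, whose stability was studied in \cite{do}. These constants again refer to the second moment of the wave vector about the origin.

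In this paper we find the function $\gamma(u)$ for which
\begin{align}\label{main}
\Delta R\,\Delta P\ge\hbar\,\gamma(u)
\end{align}
holds for all one-photon states and is {\em saturated for every} $u$. It has two branches. Below a threshold $u_0\approx0.535$,
\begin{align}\label{branch1}
\gamma(u)=\frac{1+\sqrt5/2}{\sqrt{1+u^2}}.
\end{align}
Above the threshold $\gamma(u)$ is strictly larger than (\ref{branch1}). It is given in parametric form, with $0<q<\infty$, by
\begin{subequations}\label{branch2}
\begin{align}
\gamma&=\tfrac14\sqrt{(2E-qE')(2E+qE'-E'^2)},\\
u&=\frac{2q-E'}{\sqrt{2E+qE'-E'^2}},
\end{align}
\end{subequations}
where $E(q)$ is the lowest eigenvalue of the scalar operator
\begin{align}\label{scalar}
-\nabla^2+\frac{\tan^2(\theta/2)}{k^2}+({\bm k}-q{\bm n})^2
\end{align}
and $\theta$ is the angle between $\bm k$ and a unit vector $\bm n$. We prove that $\gamma(u)$ is strictly decreasing and that
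\begin{align}\label{asym}
\gamma(u)=\frac32+\frac{1}{18u^4}+\frac{2}{27u^6}+{\mathcal O}(u^{-8}).
\end{align}
We also prove the elementary inequality
\begin{align}\label{expl}
\gamma^2(u)\ge\frac94(1-t^2)+\frac{\big(t+\sqrt{t+t^2/4}\,\big)^2}{1+u^2},\quad 0\le t\le1.
\end{align}
The end points $t=0$ and $t=1$ give the bounds (\ref{old1}) and (\ref{old2}). For every $u>0.76$ an intermediate value of $t$ improves on both.

We carry out the derivation for arbitrary helicity and for both measures of spatial extension, so that it also extends the relations of \cite{njp,em} to all mean momenta.

Finally, for coherent beams with many photons the bound found in \cite{hph} is the constant $(1/2+\sqrt2)\hbar$. We show that in the same limit
\begin{align}\label{beam}
\Delta R\,\Delta P\ge\frac{\hbar}{\sqrt{1-\beta^2}},\qquad\beta=\frac{c\,|\langle\hat{\bm P}\rangle|}{\langle\hat H\rangle},
\end{align}
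and that this bound is asymptotically sharp as $\beta\to1$.

\section{Variances in momentum space}\label{var}

From now on $\hbar=1$. A massless particle with helicities $\lambda=\pm h$, where $h=\frac12,1,\frac32,\dots$, is described by two functions $g_\lambda(\bm k)$ with $\sum_\lambda\int d^3k\,|g_\lambda|^2=1$. We use spherical coordinates with the polar ($z$) axis along $\bm n$. The momentum is $\bm k$, while the center of energy and the angular momentum are \cite{hph,km}
\begin{align}
\hat{\bm R}&=i{\bm D}_\lambda,\qquad {\bm D}_\lambda={\bm\nabla}-i\lambda\frac{\cot\theta}{k}\,{\bm e}_\varphi,\\
\hat{\bm J}&=-i{\bm k}\times{\bm D}_\lambda+\lambda{\bm k}/k.\label{J}
\end{align}
We introduce the quadratic form
\begin{align}\label{Q}
Q[g]=\sum_\lambda\int\!d^3k\left(|{\bm D}_\lambda g_\lambda|^2+\frac{\sigma}{k^2}|g_\lambda|^2\right),
\end{align}
where $\sigma=0$ or $\sigma=h$, and three numbers characterizing the state,
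\begin{align}\label{XYp}
X=\min_{\bm r_0}Q[e^{i\bm k\cdot\bm r_0}g],\quad p=|\langle\bm k\rangle|,\quad Y=\langle k^2\rangle-p^2.
\end{align}
For $\sigma=0$ we have $X=\Delta R^2$ and $Y=\Delta P^2$. The value $\sigma=h$ corresponds to the energy density, as shown in Sec.~\ref{dens}. Our task is to find
\begin{align}\label{def}
\gamma(u)=\inf\big\{\sqrt{XY}:\ p=u\sqrt Y\big\}.
\end{align}
The formulas (\ref{branch1})--(\ref{expl}) refer to $h=1$ and $\sigma=0$.

All states with finite $Q$ and $\langle k^2\rangle$ are admitted. Smooth functions with compact support away from the polar axis are dense among them, because a line has zero capacity in three dimensions. We integrate by parts with such functions and extend the resulting inequalities by continuity. Mixed states are included too, since our lower bounds come from operator inequalities.

Neither $XY$ nor $u$ changes under translations, rotations, and the dilations $g(\bm k)\to a^{3/2}g(a\bm k)$. The last of these act as
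\begin{align}\label{dil}
X\to a^2X,\quad Y\to Y/a^2,\quad p\to p/a.
\end{align}
We may therefore assume that $Q=X$ and $\langle\bm k\rangle=p\,\bm n$, and fix the scale at will.

Complex conjugation interchanges the two helicities in (\ref{Q}), so it suffices to analyze $\lambda=h$. For $g=\sum_m\phi_m(k,\theta)e^{im\varphi}$, where $m-h$ is an integer,
\begin{align}
Q&=\sum_m\int\!d^3k\left(|{\bm\nabla}\phi_m|^2+V_m|\phi_m|^2\right),\\
V_m&=\frac{(m-h\cos\theta)^2}{k^2\sin^2\theta}+\frac{\sigma}{k^2}.\label{Vm}
\end{align}
The term with $m=h$ will be of special importance. We write
\begin{align}\label{V}
V=V_h=\frac{h^2\tau^2+\sigma}{k^2},\qquad\tau=\tan\frac\theta2.
\end{align}

\section{Uncertainty relation below the threshold}\label{low}

We begin by recalling the solution for $u=0$ \cite{hph,njp} in the form needed later. For $s\ge0$ and $a>0$, integration by parts gives
\begin{align}
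0&\le\int\!d^3k\,|\partial_kg+(ak-s/k)g|^2\nonumber\\
&=\int\!d^3k\,|\partial_kg|^2+s(s+1)\langle k^{-2}\rangle\nonumber\\
&\quad+a^2\langle k^2\rangle-(2s+3)a.
\end{align}
Putting $w=s(s+1)$ and choosing the best $a$, we obtain
\begin{align}\label{rad}
\int\!d^3k\,|\partial_kg|^2+w\langle k^{-2}\rangle\ge\frac{\big(1+\sqrt{1/4+w}\,\big)^2}{\langle k^2\rangle}.
\end{align}
Equality holds only for the radial dependence $k^se^{-ak^2/2}$.

The angular part of $-{\bm D}_\lambda^2$ is $(\hat{\bm J}^2-h^2)/k^2$, and the eigenvalues of $\hat{\bm J}^2$ are $j(j+1)$ with $j=h,h+1,\dots$ \cite{wy}. We may therefore apply (\ref{rad}) with $w=h+\sigma$. Since $\langle k^2\rangle=(1+u^2)Y$, the result is
\begin{align}\label{rest}
\sqrt{XY}\ge\frac{\gamma_0}{\sqrt{1+u^2}},\qquad\gamma_0=1+\sqrt{\tfrac14+h+\sigma}.
\end{align}
Equality requires $j=h$. Up to a dilation and a constant factor, the only saturating function with $\lambda=m=h$ is $\psi_0e^{ih\varphi}$, where
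\begin{align}\label{psi0}
\psi_0(k,\theta)=A\,k^{\gamma_0-3/2}(1+\cos\theta)^he^{-k^2/2}.
\end{align}
In this state $Q=\langle k^2\rangle=\gamma_0$, while $p$ and $u$ take the values
\begin{align}\label{u0}
p_0=\frac{h}{h+1}\frac{\Gamma(\gamma_0+1/2)}{\Gamma(\gamma_0)},\qquad u_0=\frac{p_0}{\sqrt{\gamma_0-p_0^2}}.
\end{align}

Now consider the superposition
\begin{subequations}\label{sup}
\begin{align}
g_{h}&=\cos\chi\;\psi_0(k,\theta)\,e^{ih\varphi},\\
g_{-h}&=\sin\chi\;\psi_0(k,\pi-\theta)\,e^{ih\varphi}.
\end{align}
\end{subequations}
It has $Q=\langle k^2\rangle=\gamma_0$ and $p=p_0|\cos2\chi|$. It saturates (\ref{rest}), and $u$ covers the interval $[0,u_0]$ as $\chi$ varies. Hence
\begin{align}\label{plateau}
\gamma(u)=\gamma_0/\sqrt{1+u^2}\qquad\text{for}\quad0\le u\le u_0.
\end{align}
For $h=1$ and $\sigma=0$ this is (\ref{branch1}), with $p_0\approx0.686$ \cite{hph} and $u_0\approx0.535$.

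\section{Uncertainty relation above the threshold}\label{high}

Sharp uncertainty relations can often be obtained from the ground states of a family of operators (see, for example, \cite{dsw,kw}). The family appropriate here is
\begin{align}\label{K}
\hat K_q=-{\bm D}_\lambda^2+\frac{\sigma}{k^2}+({\bm k}-q{\bm n})^2,
\end{align}
which describes a harmonic oscillator whose center is displaced from a magnetic monopole. Its spectrum is discrete, because $\langle\hat K_q\rangle$ controls both $\langle k^2\rangle$ and $\langle k^{-2}\rangle$. On functions with a given $m$ it acts as
\begin{align}
\hat K^{(m)}_q=-\nabla^2+V_m+({\bm k}-q{\bm n})^2.
\end{align}

At $q=0$ the lowest level has $2h+1$ states for each helicity, and for $|m|\le h$ none of the potentials (\ref{Vm}) lies everywhere below the others. The main step is therefore to decide which $m$ wins. We prove in Appendix A that {\em for every $q>0$ the ground state of $\hat K_q$ with $\lambda=h$ is nondegenerate and has $m=h$}. We write it as $\psi_qe^{ih\varphi}$ with $\psi_q>0$. Its eigenvalue $E(q)$ is the lowest eigenvalue of $-\nabla^2+V+(\bm k-q\bm n)^2$, which for $h=1$ and $\sigma=0$ is the operator (\ref{scalar}).

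Within the sector $m=h$ this eigenvalue is simple for all real $q$, and $k_z$ is an infinitesimally bounded perturbation of $\hat K^{(h)}_0$. Thus $E(q)$ is analytic \cite{rs}. At $q=0$ the eigenfunction is (\ref{psi0}) and $E(0)=2\gamma_0$.

We shall use one property of the potential (\ref{V}), namely
\begin{align}\label{dV}
\frac{\partial V}{\partial k_z}=-\frac{2}{k^3}\left[h^2(1-\cos\theta)+\sigma\cos\theta\right]<0
\end{align}
off the axis. The sign follows from $0\le\sigma\le2h^2$. Shifting any function $\psi(k,\theta)$ in momentum space in the direction $\bm n$ therefore lowers $\langle V\rangle$. Taking the shifted $\psi_q$ as a trial function, we see that $E(q)$ is decreasing.

Let $X_q$, $Y_q$, and $p_q$ be the quantities (\ref{XYp}) in the ground state, for $q\ge0$. In this state $Q=X_q$, since otherwise a translation would lower $\langle\hat K_q\rangle$. The eigenvalue equation, the Hellmann-Feynman theorem, and the stationarity under the dilations (\ref{dil}) give
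\begin{subequations}
\begin{align}
E&=X_q+Y_q+(p_q-q)^2,\label{Eq}\\
E'&=-2(p_q-q),\\
X_q&=Y_q+p_q(p_q-q).
\end{align}
\end{subequations}
The solution of these equations is
\begin{gather}
p_q=q-\tfrac12E',\qquad X_q=\tfrac14(2E-qE'),\nonumber\\
Y_q=\tfrac14(2E+qE'-E'^2).\label{sol}
\end{gather}

Now take {\em any} state in which $u$ has the value $u_q=p_q/\sqrt{Y_q}$. Choose the scale so that $Y=Y_q$. Then also $p=p_q$, and the inequality $\langle\hat K_q\rangle\ge E(q)$ reads
\begin{align}\label{key}
X+Y_q+(p_q-q)^2\ge E(q).
\end{align}
Comparison with (\ref{Eq}) gives $X\ge X_q$, with equality only for ground states of $\hat K_q$. Therefore
\begin{align}\label{exact}
\gamma(u_q)=\sqrt{X_qY_q},
\end{align}
which together with (\ref{sol}) is the formula (\ref{branch2}).

It remains to check that each $u>u_0$ is obtained exactly once. By (\ref{sol}), $u_q$ is continuous, and at $q=0$ it has the value (\ref{u0}). It tends to infinity with $q$, because $Y_q+(p_q-q)^2\le E(q)\le2\gamma_0$. Suppose that $u_{q'}=u_q$ with $0\le q'<q$. The case of equality in (\ref{key}) then shows that $\psi_q(\bm k)=a^{3/2}\psi_{q'}(a\bm k)$ for some $a$. Subtracting the two eigenvalue equations obeyed by this positive function, we find that
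\begin{align}
a^2(a\bm k-q'\bm n)^2-(\bm k-q\bm n)^2
\end{align}
is constant. This forces $a=1$ and $q'=q$, a contradiction. Hence $u_q$ increases strictly from $u_0$ to infinity, and (\ref{plateau}) and (\ref{exact}) together determine $\gamma(u)$ for all $u$.

This solution has three further consequences. First, for $u>u_0$ the only pure states that saturate (\ref{main}) are
\begin{align}\label{opt}
g_{\pm h}=c_\pm\,\psi_q(k,\theta)\,e^{\pm ih\varphi},\qquad|c_+|^2+|c_-|^2=1,
\end{align}
and their images under translations, rotations, and dilations.

Second, the inequality (\ref{rest}) is strict for $u>u_0$. Otherwise $\psi_q$ would be a dilation of (\ref{psi0}), which has $u=u_0$. Thus $u_0$ is exactly the point where the earlier bound ceases to be optimal.

Third, $\gamma(u)$ is strictly decreasing. For $u\le u_0$ this is seen from (\ref{plateau}). For $u\ge u_0$ we shift $\psi_q$ in the direction $\bm n$. The shift leaves $Y$ unchanged, increases $p$ by any desired amount, and lowers $Q$ by virtue of (\ref{dV}).

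\section{Explicit bounds and the infinite-momentum limit}\label{bounds}

Since the optimal states have $m=h$, we can obtain a bound that does not require the knowledge of $E(q)$. Let $u\ge u_0$ and let $\psi=\psi_q$ be the optimal function. For $0<t\le1$ and $\mu=h/t$ we split $X$ as follows:
\begin{align}\label{split}
X&=(1-t^2)\int\!d^3k\,|{\bm\nabla}\psi|^2\nonumber\\
&+t^2\int\!d^3k\left(|{\bm\nabla}\psi|^2+\frac{\mu^2\tau^2+\sigma/t^2}{k^2}\,\psi^2\right).
\end{align}
The first integral is at least $9/(4Y)$ by the ordinary Heisenberg relation for the scalar function $\psi$. The second has the form of $Q$ for a particle with a fictitious helicity $\mu$. No quantization of $\mu$ is needed, because the relation $\partial_\theta(\tau\sin\theta)=\sin\theta$ gives, for every $\mu>0$,
\begin{align}
&\int_0^\pi\!d\theta\sin\theta\left[(\partial_\theta\psi)^2+(\mu^2\tau^2-\mu)\psi^2\right]\nonumber\\
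&\qquad=\int_0^\pi\!d\theta\sin\theta\,(\partial_\theta\psi+\mu\tau\psi)^2\ge0.
\end{align}
We can therefore estimate the second integral in (\ref{split}) by (\ref{rad}) with $w=\mu+\sigma/t^2$. Multiplying by $Y$, we arrive at
\begin{align}\label{gen}
\gamma^2(u)\ge\frac94(1-t^2)+\frac{\big(t+\sqrt{t^2/4+ht+\sigma}\,\big)^2}{1+u^2}.
\end{align}
The value $t=0$ is included by continuity. The inequality holds also for $u<u_0$: after multiplication by $1+u^2$, the left-hand side is constant on $[0,u_0]$ and the right-hand side is largest at $u_0$. This proves (\ref{expl}).

For $h=1$ and $\sigma=0$ the right-hand side of (\ref{gen}) has a positive derivative at $t=0$. Its derivative at $t=1$ is negative when $u>0.76$, and then the maximum lies inside the interval. A convenient choice is $t=1/2$, for which
\begin{align}\label{half}
\Delta R^2\Delta P^2\ge\frac{27}{16}+\frac{25}{16(1+u^2)}.
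\end{align}

To judge the accuracy of this bound, we use the trial functions $\psi_0e^{qk_z}e^{ih\varphi}$. Since $\psi_0$ is an eigenfunction of $\hat K^{(h)}_0$ and $|{\bm\nabla}(qk_z)|^2=q^2$, they satisfy $Q+\langle k^2\rangle=2\gamma_0+q^2$. A radial integration by parts gives $\langle k^2\rangle=\gamma_0+qp$. Hence
\begin{align}
Q=\gamma_0-q(p-q),\qquad Y=\gamma_0-p(p-q).
\end{align}
Here $p=Z'(2q)/Z(2q)$, where for $h=1$
\begin{align}
Z(x)=\sum_{l=0}^\infty\frac{x^l}{l!}\,\Gamma\Big(\gamma_0+\frac l2\Big)\int_{-1}^1\!dy\,(1+y)^2y^l.
\end{align}
For $\sigma=0$ and $q=3/4$ the series gives $p\approx1.248$, so that $u\approx1.02$ and $\sqrt{QY}\approx1.616$. Combining this with (\ref{half}), we have $1.56<\gamma<1.62$ at this value of $u$, where (\ref{old1}) and (\ref{old2}) give only $1.5$.

The behavior at large $u$ can be found exactly. We show in Appendix B that
\begin{subequations}\label{as}
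\begin{align}
\gamma(u)&=\frac32+\frac{h^2}{18u^4}+\frac{2h^2}{27u^6}+{\mathcal O}(u^{-8}),&\sigma&=0,\label{as0}\\
\gamma(u)&=\frac32+\frac{h}{3u^2}+{\mathcal O}(u^{-4}),&\sigma&=h.\label{ash}
\end{align}
\end{subequations}
The first formula proves the inverse fourth power of the mean momentum that appears in the numerical fit of \cite{hph}.

\section{Uncertainty relation based on the energy density}\label{dens}

In \cite{em} the spatial extension of light is measured by the energy density $|\bm F|^2$, where $\bm F$ is the Riemann-Silberstein vector. The Fourier transform of this vector is
\begin{align}
\tilde{\bm F}(\bm k)={\bm e}(\bm k)\,g_{1}(\bm k)+{\bm e}^*(\bm k)\,g_{-1}^*(-\bm k),
\end{align}
where ${\bm e}=-({\bm e}_\theta+i{\bm e}_\varphi)/\sqrt2$. The sum $|g_1|^2+|g_{-1}|^2$ is now the spectral density of energy, which we normalize to 1.

Let us resolve $\partial_i\tilde{\bm F}$ along $\bm e$, $\bm e^*$, and $\bm k/k$. The first two components are the covariant derivatives of the two amplitudes. The third is $-\tilde F_i/k$, because $\bm k\cdot\tilde{\bm F}=0$. The Plancherel theorem then gives
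\begin{align}
\int\!d^3r\,r^2|\bm F|^2=\sum_\lambda\int\!d^3k\left(|{\bm D}_\lambda g_\lambda|^2+\frac{|g_\lambda|^2}{k^2}\right),
\end{align}
which is (\ref{Q}) with $\sigma=h=1$. For general helicity, $\bm e$ is replaced by a product of $2h$ unit helicity spinors. Each factor contributes $1/(2k^2)$, so that $\sigma=h$, and $\gamma_0$ becomes the bound $1+\sqrt{1/4+2h}$ of \cite{njp}.

All our results therefore apply to the variances $\Delta r^2$ and $\Delta k^2$ of these densities, with $u=|\langle\bm k\rangle|/\Delta k$. For light, the inequality
\begin{align}
\Delta r\,\Delta k\ge\frac{5}{2\sqrt{1+u^2}},
\end{align}
which follows from \cite{em,ham}, is optimal if and only if
\begin{align}
u^2\le\frac{32}{45\pi-32}.
\end{align}
For larger $u$ the optimal bound is (\ref{exact}). The choice $t=0$ in (\ref{gen}) gives a simple relation for every helicity,
\begin{align}\label{simple}
\Delta r^2\Delta k^2\ge\frac94+\frac{h}{1+u^2}.
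\end{align}
By (\ref{ash}), the coefficient $h$ in (\ref{simple}) cannot be increased.

For $\sigma=h=1$ the eigenvalue problem simplifies further, because $V=2/[k(k+k_z)]$. Introduce spheroidal coordinates $\xi\ge1$ and $|\zeta|\le1$ by $k=q(\xi+\zeta)$ and $k_z=q(1+\xi\zeta)$. After multiplication by $q^2(\xi^2-\zeta^2)$, the equation for $\psi_q$ takes the separated form $(\hat L_\xi-\hat L_\zeta)\psi_q=0$, where
\begin{align}
\hat L_x=\partial_x(1-x^2)\partial_x-\frac{2}{1+x}+q^4x^2(x^2-1)-Eq^2x^2.
\end{align}
This is an instance of the separability of systems with a monopole at a focus, found in \cite{kno}.

\section{Uncertainty relation for directed beams}\label{beams}

We return to the center of energy and consider a coherent state with the mode functions $f_\lambda(\bm k)$, $\lambda=\pm1$. We take from \cite{hph} the following result. When the mean photon number tends to infinity and the origin is placed at the center of energy,
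\begin{align}\label{coh}
\Delta R^2\Delta P^2=\frac{{\mathcal A}\,{\mathcal B}}{{\mathcal C}^2},\qquad{\mathcal A}=\sum_\lambda\int\!d^3k\,k|{\bm D}_\lambda f_\lambda|^2,
\end{align}
where ${\mathcal B}=\sum_\lambda\int d^3k\,k|f_\lambda|^2$ and ${\mathcal C}=\sum_\lambda\int d^3k\,|f_\lambda|^2$. With $\bm n$ along the mean momentum, the velocity $\beta$ in (\ref{beam}) is the average of $\cos\theta$ with the weight $\sum_\lambda|f_\lambda|^2/{\mathcal C}$.

On each sphere of radius $k$ we define $\rho(k)$ and $b(k)$ by
\begin{align}
\rho=\sum_\lambda\int\!d\Omega\,|f_\lambda|^2,\quad b\rho=\sum_\lambda\int\!d\Omega\,\cos\theta\,|f_\lambda|^2.
\end{align}
Integration by parts gives $2b\rho=-\sum_\lambda\int d\Omega\,\sin\theta\,\partial_\theta|f_\lambda|^2$. The average of $\sin^2\theta$ on the sphere does not exceed $1-b^2$, so the Schwarz inequality yields
\begin{align}
\sum_\lambda\int\!d\Omega\,|\partial_\theta f_\lambda|^2\ge\frac{b^2\rho}{1-b^2}.
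\end{align}
For the radial derivative we use the Hardy inequality $\int dk\,k^3|\partial_kf|^2\ge\int dk\,k|f|^2$. Adding the two contributions, we get ${\mathcal A}\ge\int dk\,k\rho/(1-b^2)$. Since ${\mathcal B}=\int dk\,k^3\rho$,
\begin{align}
\sqrt{{\mathcal A}{\mathcal B}}\ge\int_0^\infty\!dk\,\frac{k^2\rho}{\sqrt{1-b^2}}\ge\frac{\mathcal C}{\sqrt{1-\beta^2}}.
\end{align}
The first step is again the Schwarz inequality. The second is Jensen's inequality for the convex function $(1-b^2)^{-1/2}$. This proves (\ref{beam}).

To test the sharpness of this bound, we take $f_{-1}=0$ and
\begin{gather}
f_1=k^{\nu-1}e^{-k}(1+\cos\theta)^{\delta}e^{i\varphi},\nonumber\\
\delta=\frac{\beta}{1-\beta},\qquad\nu=\frac{1}{\sqrt{2\beta(1-\beta)}}.
\end{gather}
With the weight $|f_1|^2$, the averages of $\cos\theta$, $\tau^2$, $k$, and $1/k$ are $\beta$, $1/(2\delta)$, $\nu+1/2$, and $1/\nu$. The angular derivatives contribute the centrifugal coefficient $(\delta^2+1)/(2\delta)=\nu^2-1$. It follows that ${\mathcal A}={\mathcal B}=(\nu+1/2)\,{\mathcal C}$, and so
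\begin{align}\label{trialbeam}
\Delta R\,\Delta P=\frac12+\frac{1}{\sqrt{2\beta(1-\beta)}}.
\end{align}
At $\beta=1/2$ this is the minimum $1/2+\sqrt2$ found in \cite{hph}. As $\beta\to1$, the ratio of (\ref{trialbeam}) to the bound (\ref{beam}) tends to 1.

\section{Observable consequences}

The parameters $u$ and $\beta$ are fixed by the spectral and angular distribution of the light. No information about phases is needed to evaluate our bounds for a given source.

For single photons, (\ref{opt}) tells us which packets are best localized above the threshold. Their momentum distribution is axially symmetric, and each circular component carries the angular momentum $\pm\hbar$ along the mean momentum. Any admixture of other angular momenta increases the product of uncertainties at the same $u$.

For beams, (\ref{beam}) is stronger than the bound $1/2+\sqrt2\approx1.91$ whenever $\beta>0.853$. A narrow beam with a root-mean-square divergence $\vartheta$ has $1-\beta^2\approx\vartheta^2$. For $\vartheta=0.05$ the bound is about $20\hbar$, ten times the earlier value. This three-dimensional result complements the relation for the transverse variances derived in \cite{focal}.

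\section{Conclusions}

We have determined the optimal position-momentum uncertainty relation for a massless particle at every mean momentum, for every nonzero helicity and for two measures of spatial extension. The relations known before are optimal exactly up to the threshold (\ref{u0}). Beyond it the optimal states change their shape and the bound is strictly larger. It tends to $3\hbar/2$ as $u^{-4}$ for the center of energy and as $u^{-2}$ for the energy density.

Above the threshold the sharp bound is expressed through an eigenvalue for which we have no elementary formula. The closed form (\ref{gen}) is exact below the threshold, and above it we claim it only as a lower estimate. For coherent beams we have found the leading behavior of the optimal bound as $\beta\to1$, but not its exact value for $1/2<\beta<1$.

\appendix

\section{}

We fix $q>0$ and $\lambda=h$, and denote by $E_m$ the lowest eigenvalue of $\hat K_q^{(m)}$. We shall prove that $E_m>E_h$ for all $m\ne h$. The proof rests on a monotonicity property of the wave function, an idea used for atoms in a uniform magnetic field in \cite{ahs}.

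Each $\hat K_q^{(m)}$ is a real Schr\"odinger operator with a nonnegative potential, smooth off the axis, and with a discrete spectrum. We use two standard properties of such operators \cite{rs}. The ground state is nondegenerate and strictly positive off the axis. Also, for $z<E_m$ the resolvent $(\hat K_q^{(m)}-z)^{-1}$ maps every nonzero nonnegative function into a function that is positive almost everywhere.

For $m>h$ we have $V_m>V_h$ everywhere off the axis, and therefore $E_m>E_h$. To treat $m<h$, let $\psi>0$ be the ground state for $m=h$. We first prove that
\begin{align}\label{eta}
\eta\equiv-(\partial_\theta+h\tau)\psi>0\quad\text{almost everywhere}.
\end{align}

Put $\Psi=\psi e^{ih\varphi}$. The raising operator obtained from (\ref{J}) is
\begin{align}
\hat J_+=e^{i\varphi}\Big(\partial_\theta+i\cot\theta\,\partial_\varphi+\frac{h}{\sin\theta}\Big),
\end{align}
so that $\hat J_+\Psi=-\eta\,e^{i(h+1)\varphi}$. The rotated function $\Psi_\epsilon=e^{-i\epsilon\hat J_y}\Psi$ is an eigenfunction of the operator (\ref{K}) with the center of the oscillator at $q\bm n_\epsilon$, where $\bm n_\epsilon=(\sin\epsilon,0,\cos\epsilon)$. Hence
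\begin{align}
(\hat K_q-E_h)\Psi_\epsilon=2q\,(\bm n_\epsilon-\bm n)\!\cdot\!\bm k\,\Psi_\epsilon.
\end{align}
Let $\Pi$ be the projector on $m=h+1$. In this sector $\hat K_q-E_h$ has a bounded inverse, because $E_{h+1}>E_h$. Thus
\begin{align}
\frac{\Pi\Psi_\epsilon}{\epsilon}=2q\,(\hat K_q^{(h+1)}-E_h)^{-1}\,\Pi\,\frac{(\bm n_\epsilon-\bm n)\!\cdot\!\bm k}{\epsilon}\,\Psi_\epsilon.
\end{align}
Now let $\epsilon\to0$. Since $k\Psi$ is square integrable and rotations are strongly continuous, the function to the right of the resolvent converges in norm to $\Pi k_x\Psi=\frac12k\sin\theta\,e^{i\varphi}\Psi$. Since $\Pi\Psi=0$, the left-hand side converges off the axis, as a distribution, to $-i\Pi\hat J_y\Psi=-\frac12\hat J_+\Psi$. Equating the limits, we find
\begin{align}
\eta=2q\,(\hat K_q^{(h+1)}-E_h)^{-1}\,(k\sin\theta\,\psi).
\end{align}
The positivity of the resolvent gives (\ref{eta}).

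Next, let $m=h-l$ with $l=1,2,\dots$, and consider the positive function $\Phi=\tau^l\psi$. Off the axis we have
\begin{gather}
\partial_\theta\ln\tau=\frac1{\sin\theta},\qquad\nabla^2\ln\tau=0,\nonumber\\
V_m-V_h=\frac{l^2}{k^2\sin^2\theta}-\frac{2lh\tau}{k^2\sin\theta}.
\end{gather}
When the differential operator $\hat K_q^{(m)}$ acts on $\Phi$, the terms with $l^2$ cancel and we are left with
\begin{align}
(\hat K_q^{(m)}-E_h)\Phi=W\Phi,\qquad W=\frac{2l\,\eta}{k^2\sin\theta\,\psi}.
\end{align}
This is a local identity, and $\Phi$ need not be normalizable. For every smooth $\phi(k,\theta)$ with compact support off the axis, integration by parts gives
\begin{align}
\langle\phi|\hat K_q^{(m)}-E_h|\phi\rangle&=\int\!d^3k\left(\Phi^2\Big|{\bm\nabla}\frac{\phi}{\Phi}\Big|^2+W|\phi|^2\right)\nonumber\\
&\ge\int\!d^3k\,W|\phi|^2.
\end{align}
By density and Fatou's lemma the inequality holds for all admissible $\phi$. We apply it to the ground state of $\hat K_q^{(m)}$. Since $W>0$ almost everywhere, we obtain $E_m>E_h$.

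\section{}

Here we prove the expansions (\ref{as}). Let $G=\pi^{-3/4}e^{-(\bm k-q\bm n)^2/2}$, and let $V_B$ be equal to $V$ in the ball $|\bm k-q\bm n|<q/2$ and to zero outside it. We put $\varepsilon=q^{-4}$ for $\sigma=0$ and $\varepsilon=q^{-2}$ for $\sigma=h$. In the ball,
\begin{align}
V=\frac{h^2k_\perp^2}{k^2(k+k_z)^2}+\frac{\sigma}{k^2}\le\frac{4h^2k_\perp^2}{q^4}+\frac{4\sigma}{q^2},
\end{align}
so that $\langle G|V_B^2|G\rangle={\mathcal O}(\varepsilon^2)$. With $k_z=q+y$, the first term of $V$ has the expansion
\begin{align}
\frac{h^2k_\perp^2}{4q^4}\left(1-\frac{4y}{q}+\frac{10y^2-\frac32k_\perp^2}{q^2}+\dots\right).
\end{align}
The odd powers of $1/q$ are odd in $y$ and average to zero. Using the Gaussian moments $\langle k_\perp^2\rangle=1$, $\langle k_\perp^4\rangle=2$, and $\langle y^2\rangle=1/2$, we obtain $\langle G|V_B|G\rangle=v(q)+{\mathcal O}(\varepsilon^2)$, where
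\begin{align}\label{v}
v(q)=\begin{cases}h^2/(4q^4)+h^2/(2q^6),&\sigma=0,\\ h/q^2,&\sigma=h.\end{cases}
\end{align}

To bound $\gamma$ from above, we multiply $Ge^{ih\varphi}$ by a fixed smooth function of $|\bm k-q\bm n|/q$ that equals 1 near the center and vanishes outside the ball. The resulting state has $p=q$. Up to exponentially small terms, it has $Y=3/2$ and $Q=3/2+\langle G|V_B|G\rangle$. By continuity in $q$, every large value of $u$ is reached in this way. Therefore
\begin{align}\label{up}
\gamma(u)\le\tfrac32+\tfrac12v\big(u\sqrt{3/2}\,\big)+{\mathcal O}(\varepsilon^2).
\end{align}

To bound $\gamma$ from below, we use Temple's inequality \cite{rs}. If the second eigenvalue of an operator $\hat A$ is at least $\Lambda$, and $\langle\hat A\rangle<\Lambda$ in some state, then the lowest eigenvalue is at least
\begin{align}
\langle\hat A\rangle-\frac{\langle\hat A^2\rangle-\langle\hat A\rangle^2}{\Lambda-\langle\hat A\rangle}.
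\end{align}
We take $\hat A=-\nabla^2+(\bm k-q\bm n)^2+V_B$ and the state $G$. Since $V_B\ge0$, we may put $\Lambda=5$. Since $V\ge V_B$, we get
\begin{align}\label{temple}
E(q)\ge3+v(q)-{\mathcal O}(\varepsilon^2).
\end{align}

Now scale the optimal state for a given $u$ so that $X=Y=\gamma$, and hence $p=u\sqrt\gamma$. The expectation value of $\hat K_p$ in this state is $2\gamma$, so that
\begin{align}\label{down}
2\gamma\ge E(u\sqrt\gamma).
\end{align}
From (\ref{gen}) and (\ref{up}) we know that $\gamma=3/2+{\mathcal O}(\varepsilon)$. Replacing $u\sqrt\gamma$ by $u\sqrt{3/2}$ in the argument of $v$ therefore produces an error ${\mathcal O}(\varepsilon^2)$. The inequalities (\ref{temple}) and (\ref{down}) then give the reverse of (\ref{up}). Substituting (\ref{v}), we obtain (\ref{as}).

\end{document}
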